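# Three Quarters of the Maximin Share, Proportionally in Expectation

Claude

*Autonomous unpublished manuscript*

## Abstract

For any number of agents with additive valuations over indivisible goods, we prove that some lottery gives every agent her proportional share in expectation and 3/4 of her maximin share in every outcome. The best previous factor valid for every number of agents was 1/2, due to Babaioff, Ezra and Feige, who asked whether it can be substantially improved. We also obtain 2/3 in polynomial time, and 10/17 together with envy-freeness in expectation.

## 1. The problem and the results

There are $n\ge2$ agents and a set $M=[m]$ of goods. Agent $i$ has a nonnegative additive valuation $v_i$. Her *maximin share* (MMS) is
$$\mu_i=\max_{(P_1,\dots,P_n)}\ \min_j v_i(P_j),$$
where the maximum is over partitions of $M$. An allocation is a partition $A=(A_1,\dots,A_n)$ of $M$. It is *$\alpha$-MMS* if $v_i(A_i)\ge\alpha\mu_i$ for all $i$. A lottery over allocations is

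- *ex-ante proportional* if $\mathbb E\,v_i(A_i)\ge v_i(M)/n$ for all $i$;
- *ex-ante envy-free* if $\mathbb E\,v_i(A_i)\ge\mathbb E\,v_i(A_k)$ for all $i,k$, which is stronger;
- *ex-post $\alpha$-MMS* if every allocation in its support is $\alpha$-MMS.

### Previous results

Babaioff, Ezra and Feige [BEF] obtained ex-ante proportionality with ex-post $1/2$-MMS, in polynomial time. They asked whether the factor can be substantially improved, a question recently restated in [EG]. Their guarantee is relative to the truncated proportional share, for which $1/2$ is the best possible constant. Babaioff and Frosh [BF] obtained $9/10$ for three agents. With ex-ante envy-freeness, the best factor we know of for general $n$ is $1/6$, from the truthful mechanism of Ma, Tao and Wang [MTW].

With no ex-ante requirement, the factor $3/4$ is due to Ghodsi et al. [GHSSY]. The best factor known for all $n$ is $7/9$ [HZ].

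A separate line of work studies large $n$ [EG, FG, LLTWZ]. For example, Ezra and Garbuz [EG] give an ex-ante proportional lottery in which each agent gets her MMS with probability $1-o(1)$. Our bounds hold for every $n$ and in every outcome. We do not claim an improvement in the limit $n\to\infty$.

### New results

**Theorem 1.** Every instance has a lottery that is ex-ante proportional and ex-post $3/4$-MMS. If the agents rank the goods in the same order, the lottery can be taken to be ex-ante envy-free.

**Theorem 2.** For rational valuations, a lottery that is ex-ante proportional and ex-post $2/3$-MMS can be computed in deterministic polynomial time.

**Theorem 3.** Every instance has a lottery that is ex-ante envy-free and ex-post $10/17$-MMS.

### Approach

We start from an idea of Li, Sun and Xing [LSX]. To bound the additive cost of fairness for chores, they average round-robin over the $n$ cyclic shifts of the agents. This shows that some fair allocation is, in total, at least as good as the uniform fractional allocation.

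By duality, the same kind of bound for *every rescaling of the agents* is equivalent to an ex-ante proportional lottery over fair allocations. The obstacle is that a cyclic shift of the bundles destroys an MMS guarantee. We therefore construct one approximate MMS allocation whose welfare is at least that of all its shifts, with prices as the certificate. The prices come from a fixed-point argument for Theorem 1, and from an auction for Theorems 2 and 3.

## 2. Preliminaries

Write $x^+=\max(x,0)$. A possibly partial allocation is *envy-freeable* [HS] if there are real prices $q_1,\dots,q_n$ with
$$v_i(A_i)-q_i\ \ge\ v_i(A_k)-q_k\qquad\text{for all }i,k.\tag{1}$$

**Lemma 1.**

(a) Every envy-freeable partial allocation extends to an envy-freeable allocation.

(b) Every envy-freeable allocation satisfies $\sum_i v_i(A_i)\ge\sum_i v_i(M)/n$.

*Proof.* (a) Give an unallocated good $g$ to an agent $k$ maximizing $v_k(g)$, and raise $q_k$ by $v_k(g)$. This preserves (1). Repeat.

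(b) Sum (1) over $i$ with $k=i+s \pmod n$. The prices cancel, so $\sum_i v_i(A_i)\ge\sum_i v_i(A_{i+s})$. Average over the $n$ shifts $s$. ∎

Part (b) of the next lemma is due to Panchapakesan and Vaish [PV]. It also holds for partial allocations and non-additive valuations.

**Lemma 2.** Let $\mathcal F$ be a family of allocations.

(a) Suppose that for every $\lambda\in\mathbb R^n_{>0}$ some $A\in\mathcal F$ has $\sum_i\lambda_i\,(v_i(A_i)-v_i(M)/n)\ge0$. Then $\mathcal F$ supports an ex-ante proportional lottery.

(b) Suppose that for every $\lambda\in\mathbb R^n_{>0}$ some $A\in\mathcal F$ is envy-freeable for the valuations $\lambda_iv_i$. Then $\mathcal F$ supports an ex-ante envy-free lottery.

*Proof.* If the convex hull of finitely many vectors misses the nonnegative orthant, some nonnegative vector has negative inner product with all of them. After a small perturbation, that vector is strictly positive. This proves (a).

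If (b) fails, we likewise get $\gamma_{ik}>0$ $(i\ne k)$ with $\sum\gamma_{ik}(v_i(A_i)-v_i(A_k))<0$ for all $A\in\mathcal F$. Let $\sigma>0$ be the stationary distribution of the Markov chain with transition rates $\gamma_{ik}$. Take $A\in\mathcal F$ that is envy-freeable for $\lambda_i=1/\sigma_i$. Then
$$\sum_{i\neq k}\gamma_{ik}(v_i(A_i)-v_i(A_k))\ge\sum_{i\neq k}\sigma_i\gamma_{ik}(q_i-q_k)=0,$$
a contradiction. ∎

**Ordering** [BL]. An instance is *ordered* if $v_i(1)\ge\dots\ge v_i(m)$ for all $i$. Sorting each agent's values preserves $\mu_i$ and $v_i(M)$. Given an allocation of the sorted instance, let the owner of good $r$ pick her favorite remaining original good at time $r$. No agent's value decreases. So it suffices to prove Theorems 1 and 2 for ordered instances.

We add worthless goods so that $m>2n$. For $j\in[n]$, call good $j$ an *anchor* and call $\bar\jmath=2n+1-j$ its *partner*. These are the pairs used by Garg and Taki [GT].

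**Normalization** [AGST]. Let $v$ be nonincreasing with MMS at least $1$. Lower values until each part of a maximin partition is worth exactly $1$, and sort again. The resulting *normalized* valuation is pointwise at most $v$, so all upper bounds on values of sets survive. It satisfies $v(M)=n$ and the following.

- **(N1)** $v(2n+1)\le1/3$.
- **(N2)** If $v(j)+v(\bar\jmath)>1$, then $v(\bar\jmath)\le1/3$.

For (N1), some part contains three of the first $2n+1$ goods. For (N2), the goods $1,\dots,j$ lie in distinct parts, and these parts contain none of $j+1,\dots,\bar\jmath$. Those $2(n-j)+1$ goods lie in the other $n-j$ parts, so three of them share a part.

## 3. A pricing lemma

Let $\Delta=\{\xi\in\mathbb R^n_{\ge0}:\sum_j\xi_j=1\}$. We use Gale's form of the KKM theorem.

**Theorem** (Gale [G]). Let $C_{ij}\subseteq\Delta$, $i,j\in[n]$, be closed sets. Suppose that for every $i$ and every $\xi\in\Delta$ there is a $j$ with $\xi_j>0$ and $\xi\in C_{ij}$. Then $\bigcap_i C_{i\pi(i)}\ne\emptyset$ for some permutation $\pi$.

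A *bag family* is a continuous map $f:\Delta\to[0,1]^{n\times m}$ such that $\sum_j f_{jg}(\xi)\le1$ for every good $g$, and $f_{jg}(\xi)=0$ whenever $\xi_j=0$. We read $f_{jg}$ as the fraction of good $g$ in bag $j$. The *whole goods* of bag $j$ are
$$W_j(\xi)=\{g:f_{jg}(\xi)=1\}.$$

**Lemma 3.** For every instance and every bag family, there are $\xi\in\Delta$ and an envy-freeable allocation $A$ such that $v_i(A_i)\ge\max_j v_i(W_j(\xi))$ for all $i$.

*Proof.* Fix $K>2\max_{i,g}v_i(g)$. Treat bag $j$ as a menu that offers each good $g$ at price $r_{jg}(\xi)=K(1-f_{jg}(\xi))$. Agent $i$'s utility for this menu is
$$U_{ij}(\xi)=\sum_g\,(v_i(g)-r_{jg}(\xi))^+.$$
This function is continuous and nonnegative, and it vanishes when $\xi_j=0$. Hence the sets $C_{ij}=\{\xi:U_{ij}(\xi)=\max_kU_{ik}(\xi)\}$ satisfy Gale's hypothesis. Fix $\pi$ and $\xi\in\bigcap_iC_{i\pi(i)}$, and put
$$A_i=\{g:v_i(g)\ge r_{\pi(i)g}\},\qquad q_i=\sum_{g\in A_i}r_{\pi(i)g}\ge0.$$
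If $g\in A_i$, then $f_{\pi(i)g}>1/2$, so the sets $A_i$ are disjoint. They satisfy (1), because
$$v_i(A_i)-q_i=U_{i\pi(i)}\ge U_{i\pi(k)}\ge v_i(A_k)-q_k.$$
Whole goods have price zero, so $v_i(A_i)\ge U_{i\pi(i)}\ge U_{ij}\ge v_i(W_j)$ for every $j$. Complete the allocation by Lemma 1(a). ∎

It remains to find a bag family in which, at every $\xi$, every agent values the whole goods of some bag at $3/4$ of her MMS or more. This is a statement about a single valuation.

## 4. A covering lemma

**Lemma 4.** Let $m>2n$, where $n\ge1$. Let $v$ be nonincreasing, with $v(1)<3/4$ and MMS at least $1$. Split the goods $2n+1,\dots,m$ into consecutive, possibly empty blocks $F_n,F_{n-1},\dots,F_1$, in this order. Put $B_j=\{j,\bar\jmath\}\cup F_j$, and suppose that
$$v(B_j\setminus\{\max F_j\})<3/4\qquad\text{whenever }F_j\ne\emptyset.\tag{2}$$
Then $v(B_j)\ge3/4$ for every $j$.

*Proof.* Suppose $v(B_d)<3/4$. We may assume that $v$ is normalized. Call the goods in the blocks *fillers*. Write
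$$a_j=v(j),\qquad y_j=v(\bar\jmath),\qquad p_j=a_j+y_j,$$
and let $z_j$ be the value of the first filler of $F_j$, if there is one. As $j$ increases, $a_j$ is nonincreasing, while $y_j$ and $z_j$ are nondecreasing.

Let $e$ be the largest index with $p_e>1$, or $e=0$ if there is none. Put
$$c=\max\{1/4,\ v(2n+1),\ y_e\},$$
omitting $y_e$ when $e=0$. By (N1) and (N2), $c\le1/3$.

If $c=1/4$, then $e=0$, since $p_e>1$ would force $y_e>1/4$. Then (2) shows that every bag is worth at most $1$. As $v(B_d)<1$, this contradicts $v(M)=n$. So $c>1/4$. Every filler is worth at most $c$, and
$$j\le e\ \Rightarrow\ y_j\le c,\ \ a_j>1-c;\qquad\quad j>e\ \Rightarrow\ c\le y_j\le a_j\le1-c.$$

**Types of bags.** Each bag has exactly one of five types.

| Type | Definition |
|---|---|
| P | $F_j=\emptyset$ and $j\ne d$ |
| L | $j\le e$, and not of type P |
| D | $j=d>e$ and $F_j=\emptyset$ |
| Q | $j>e$, $F_j\ne\emptyset$ and $p_j+z_j<3/4$ |
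| T | $j>e$, $F_j\ne\emptyset$ and $p_j+z_j\ge3/4$ |

Bag $d$ has type L, D or Q. The last good of a bag is its smallest, so (2) and $v(B_d)<3/4$ give the following.

- In type L, the non-anchor goods total less than $2(3/4-a_j)<2c-1/2\le1/6$.
- In type Q, $v(F_j)<2(3/4-p_j)$.
- In type T, there is exactly one filler.
- In types D, Q and T, $2c\le p_j<3/4$ and $a_j<3/4-c<1/2$.

Call a nonnegative weighting of the goods *admissible* if every set of value $1$ has weight at least $1$. The total weight is then at least $n$. We reach a contradiction by finding an admissible weighting in which all bags weigh at most $1$, and bags of types L, D and Q weigh less than $1$.

**First weighting.** Give a good of value $x$ the weight
$$H(x)=\begin{cases}4cx,&0\le x\le1/4,\\ c,&1/4\le x\le c,\\ x,&c\le x\le1-c,\\ 1-c,&x\ge1-c.\end{cases}$$
We have $H(x)\ge x$ for $x\le1-c$. If a set of value $1$ contains a good worth more than $1-c$, its other goods total more than $1/4$, and so weigh at least $c$. Thus $H$ is admissible. Using $H(x)\le4cx$, we bound the bags.

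- Type P weighs at most $(1-c)+c$ if $j\le e$, and $p_j\le1$ otherwise.
- Type L weighs at most $1-c+4c/6<1$.
- Type D weighs $p_j<1$.
- Type Q weighs less than
$$p_j+8c(3/4-p_j)\le2c+8c(3/4-2c)=1-(1-4c)^2.$$

We are done unless some bag $h$ of type T has $p_h+H(z_h)>1$. Assume this. Then $H(z_h)>1/4$. Also $p_h>1-c$, so $a_h>(1-c)/2$.

Every bag $j$ of type Q satisfies
$$H(z_j)<4c(3/4-2c)=\tfrac14-\tfrac14(4c-1)(8c-1)<\tfrac14 .$$
Hence $z_j<z_h$, and so $j<h$. Therefore
$$a_j\ge a_h\quad\text{and}\quad p_j>\tfrac{1-c}2+c>\tfrac58\qquad\text{for every bag $j$ of type Q.}\tag{3}$$

**Second weighting.** Put
$$\theta=\max\Big\{\tfrac38,\ \min\big(\{\tfrac34-c\}\cup\{a_j:j\text{ has type Q}\}\big)\Big\},\qquad\delta=1-2\theta.$$
By (3) and $c\le1/3$, we have $a_h\le\theta\le3/4-c$. Thus $0<2c-1/2\le\delta\le1/4<\theta$. We use a Gomory-type rounding function. For $x=k\theta+r$, with $k$ an integer and $0\le r<\theta$, let
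$$G(x)=\tfrac13\big(k+\min\{r/\delta,1\}\big).$$

To see that $G$ is admissible, take a set of value $1$. Let $N$ be the sum of its integers $k$ plus the number of its remainders $r\ge\delta$. Let $R$ be the sum of its other remainders. The set weighs $(N+R/\delta)/3$, and $1\le N\theta+R$. If $N\ge3$ we are done. Otherwise $R\ge\delta+(2-N)\theta\ge(3-N)\delta$, which also suffices.

Every non-anchor good is worth at most $a_h\le\theta$, so it weighs at most $1/3$. Every anchor is worth less than $3/4\le2\theta$, so it weighs at most $2/3$. Moreover,
$$G(x)\le\frac{x}{3\delta},\qquad G(x)\le\frac13+\frac{(x-\theta)^+}{3\delta}.$$
In particular, $G(x)<1/2$ for $x<1/2$. We bound the bags again.

- Type P weighs at most $2/3+1/3$.
- Type L has non-anchor goods totaling less than $\delta$, so it weighs less than $2/3+1/3$.
- Type D weighs less than $1/2+1/3$.
- For type Q, put $b=\max\{a_j,\theta\}$. We claim that $3/4-p_j<1/2-b$. If $b=a_j$, this follows from $y_j>1/4$. Otherwise $b=\theta=3/8$, and it follows from (3). So the bag weighs less than
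$$\frac23+\frac{(b-\theta)+(1-2b)}{3\delta}\le1.$$
The claim also gives $z_j<1/2-\theta=\delta/2$.
- For type T with $a_j\le\theta$, each of the three goods weighs at most $1/3$. Otherwise $\theta<a_j<3/4-c$, so some bag $\ell$ of type Q has $a_\ell\le\theta<a_j$. Then $\ell>j$, and $z_j\le z_\ell<\delta/2$. The bag weighs less than $1/2+1/3+1/6=1$.

This is the required contradiction. ∎

## 5. Proof of Theorem 1

**The bag family.** For $\xi\in\Delta$, let $s>0$ be the unique solution of
$$\sum_j(s\xi_j-1)^+=m-n,$$
and put $x_j=s\xi_j$. The number $s$ is continuous in $\xi$, because
$$\frac1s=\max_{I\subseteq[n]}\frac{\sum_{j\in I}\xi_j}{m-n+|I|}.$$
Fill the bags as follows.

1. Bag $j$ gets the fraction $\min\{x_j,1\}$ of its anchor $j$.
2. Bag $j$ gets the fraction $\beta_j=\min\{(x_j-1)^+,1\}$ of its partner $\bar\jmath$.
3. Lay the goods $n+1,\dots,m$ along a line, in order. Partner $\bar\jmath$ has length $1-\beta_j$, and each good $g>2n$ has length $1$. Cut the line into consecutive half-open intervals $I_n,I_{n-1},\dots,I_1$, closed on the left, where $I_j$ has length $(x_j-2)^+$. Bag $j$ gets the contents of $I_j$.

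The lengths in step 3 match, since $m-n-\sum_j\beta_j=\sum_j(x_j-2)^+$. All fractions are continuous in $\xi$, and bag $j$ is empty when $\xi_j=0$. So this is a bag family.

**Lemma 5.** For every $\xi\in\Delta$ and every nonincreasing $v$ with maximin share $\mu$, some $j$ has $v(W_j(\xi))\ge\frac34\mu$.

*Proof.* We may assume $\mu=1$. Suppose that $v(W_j)<3/4$ for all $j$. Let $1,\dots,k$ be the anchors worth at least $3/4$, where possibly $k=0$. Then $x_j<1$ for $j\le k$. The line has length at least $m-2n>0$, so some $x_j>2$, and hence $k<n$.

Every good $g>2n-k$ has length $1$ on the line. For $j>k$, let $F_j$ consist of those goods $g>2n-k$ whose left endpoint lies in $I_j$. Then $F_n,\dots,F_{k+1}$ are consecutive blocks partitioning these goods. Put $B_j=\{j,\bar\jmath\}\cup F_j$.

If $I_j\ne\emptyset$, then $x_j>2$, so $j,\bar\jmath\in W_j$. Every good of $F_j$, except possibly the last, lies entirely in $I_j$. Hence (2) holds. If $I_d$ is the rightmost nonempty interval, then all of $F_d$ lies in $I_d$. So $B_d\subseteq W_d$ and $v(B_d)<3/4$.

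Delete the goods $1,\dots,k$. At least $n-k$ parts of a maximin partition survive, so the remaining goods have MMS at least $1$ for $n-k$ agents. Subtract $k$ from all indices. The partner of $j-k$ becomes $2(n-k)+1-(j-k)$, and the blocks start at $2(n-k)+1$. The sets $B_j$ now contradict Lemma 4. ∎

Now take an ordered instance and any $\lambda\in\mathbb R^n_{>0}$. By Lemmas 3 and 5, some allocation is envy-freeable and $3/4$-MMS for the valuations $\lambda_iv_i$. Rescaling does not change which allocations are $3/4$-MMS. So Lemmas 1(b) and 2(a) give an ex-ante proportional lottery over these allocations, and Lemma 2(b) gives an ex-ante envy-free one. The ordering reduction transfers the proportional lottery to arbitrary instances. This proves Theorem 1. ∎

## 6. An auction: Theorems 2 and 3

Fix *reserves* $t_i\ge0$. A *state* consists of disjoint bundles held by distinct agents, a price $q(B)\ge0$ for each held bundle, and utilities $u_i\ge t_i$. Agents who hold no bundle are *waiting*. We require:

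- $u_i\ge v_i(B)-q(B)$ for every agent $i$ and held bundle $B$, with equality if $i$ holds $B$;
- $u_i=t_i$ for every waiting agent $i$.

Initially everyone is waiting. A state with no waiting agent is an envy-freeable partial allocation with $v_i(A_i)\ge t_i$ for all $i$. The next lemma is a step of the Hungarian method.

**Lemma 6 (inserting a bundle).** Given a state and a bundle $S$ disjoint from the held bundles, we can compute a new state in polynomial time. No utility decreases, and one of the following holds.

(i) The old bundles and $S$ are all held, and the waiting set loses one agent.

(ii) The waiting set is unchanged, and the old bundles and $S$ are all held except for one, $R$. We have $v_i(R)\le u_i$ for all $i$, strictly for waiting $i$. If $R\ne S$, the holders' total value for their bundles strictly increases.

*Proof.* Set $q(S)=\max_i(v_i(S)-u_i)^+$. Draw an arc $B\to i$ whenever $u_i=v_i(B)-q(B)$, and an arc from each holder to her bundle.

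If a waiting agent is reachable from $S$, take a simple path to her and give each agent on it the preceding bundle. This gives (i).

Otherwise, suppose that a bundle $R$ of price zero is reachable, choosing $R=S$ if $q(S)=0$. Reassign in the same way along a simple path to $R$, and release $R$. No waiting agent has an arc from $R$. The total value equals the sum of the holders' utilities and prices, so it rises by $q(S)$. This gives (ii).

Otherwise, lower the prices of the reachable bundles and raise the utilities of the reachable agents at the same rate. Stop when a price reaches zero or a new agent becomes reachable. All state conditions are preserved, and this step occurs at most $n+1$ times. ∎

### Proof of Theorem 2

Take an ordered instance. We first compute an envy-freeable $2/3$-MMS allocation.

**One run.** Start with the bags $\{1\},\dots,\{n\}$ and insert each. There are as many unheld bags as waiting agents. We maintain that every unheld bag $R$ has $v_i(R)\le u_i$ for all $i$, strictly for waiting $i$. While someone is waiting and unused goods remain, add the first unused good to an unheld bag $R$ and insert it.

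If $R$ is a singleton, we first replace it by the singleton bag $R'$ of largest index. This is immediate if $R'$ is unheld. If agent $k$ holds $R'$, then
$$u_k=v_k(R')-q(R')\le v_k(R)\le u_k.$$
So she can hold $R$ at price zero and release $R'$, which preserves the invariant. This rule ensures that the second good of bag $j$ has index at least $\bar\jmath$.

**Claim.** If $i$ is waiting at the end, then $t_i>\rho\mu_i$, where $\rho=2n/(3n-1)$.

An unheld bag is worth less than $t_i$ to her, so $t_i>0$. If the claim fails, we may therefore scale so that $\mu_i=1$ and $t_i\le\rho$. Some bag is worth less than $\rho$, and every bag is worth less than $\rho$ without its last good. Normalize $v_i$. Then:

- A singleton is worth at most $1\le3\rho/2$.
- By (N2), a pair worth more than $1$ is worth less than $\rho+1/3\le3\rho/2$.
- A larger bag is worth less than $3\rho/2$, since its last good is its smallest.

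All goods are used, so $n<(n-1)\cdot3\rho/2+\rho=n$. This contradiction proves the claim.

**Choosing the reserves.** Start with $t_i=v_i(\{n,\dots,m\})$. Some part of any partition avoids the first $n-1$ goods, and $\mu_i\ge v_i(n)$. Hence $\mu_i\le t_i\le m\mu_i$. Whenever a run leaves $i$ waiting, multiply $t_i$ by $1-1/(3n)$ and restart. By the claim, $t_i$ stays at least $2\mu_i/3$, and each agent causes $O(n\log m)$ restarts. Complete the result of the final run by Lemma 1(a).

**Computing the lottery.** Consider the following linear system in $\lambda$:
$$\lambda_i\ge1\ \text{ for all }i,\qquad\sum_i\lambda_i\,(v_i(A_i)-v_i(M)/n)\le-1\ \text{ for all $\tfrac23$-MMS allocations }A.$$
Given $\lambda\ge\mathbf 1$, run the procedure above on the valuations $\lambda_iv_i$. By Lemma 1(b), it returns a violated constraint. With this separation oracle, the ellipsoid method [GLS] finds an infeasible subsystem of polynomial size in polynomial time.

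The allocations in this subsystem satisfy the hypothesis of Lemma 2(a), since a large multiple of any offending $\lambda$ would be feasible. A linear program over these allocations gives the lottery. ∎

### Proof of Theorem 3

Here the instance is arbitrary. By Lemmas 1(a) and 2(b), it suffices to reach a state with no waiting agent for the reserves $t_i=\frac{10}{17}\mu_i$.

While someone is waiting, insert an inclusion-minimal set $S$ of unheld goods such that $v_i(S)\ge t_i$ for some waiting $i$. This is a priced version of the minimal envied sets of [CKMS]. Case (ii) of Lemma 6 cannot release $S$ itself. So each step shrinks the waiting set or strictly increases the total value, and the process is finite.

We must show that $S$ exists. We use a weighting argument of the kind used for the MMS guarantee of EFX allocations [ABM, Q], and claim no novelty for its constant.

Fix a waiting agent $i$. If $\mu_i=0$, the empty set qualifies. Otherwise choose units so that $t_i=1$ and $\mu_i=17/10$. She has been waiting throughout, so every proper subset of a held bundle is worth less than $1$ to her. Give a good of value $x$ the weight
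$$w(x)=\begin{cases}x/(1+x),&0\le x\le1/2,\\ x/(2-x),&1/2\le x\le2/3,\\ 1/2,&2/3\le x<1,\\ 1,&x\ge1.\end{cases}$$

*Every held bundle weighs at most $1$.* This is clear for bundles of at most two goods. In a larger bundle with smallest value $z$, every value $x$ satisfies $z\le x<1-z$, so $w(x)\le x/(1+z)$. The total value is less than $1+z$, which gives the bound.

*Every set of weight less than $1$ is worth less than $17/10$.* Such a set has no good worth $1$ or more, and at most one worth $2/3$ or more. If it has none, its value is less than $3/2$, since $x\le\frac32w(x)$ for $x\le2/3$.

Otherwise its other goods have total weight less than $1/2$. Such a good of weight $\omega$ has value $\omega/(1-\omega)$ if $\omega\le1/3$, and $2\omega/(1+\omega)$ otherwise. The first function is convex, with values $0,\frac15,\frac12$ at $0,\frac16,\frac13$. The second has slope at most $9/8$ for $\omega\ge1/3$. So the good's value is at most
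$$\tfrac65\omega+\min\big\{\tfrac1{10},\ \tfrac35(\omega-\tfrac16)^+\big\}.$$
At most two of these goods have $\omega>1/6$. If there are two, their second terms total at most $\frac35(\frac12-\frac13)=\frac1{10}$. So in every case the set is worth less than $1+\frac35+\frac1{10}=\frac{17}{10}$.

It follows that each part of her maximin partition weighs at least $1$, so $M$ weighs at least $n$. At most $n-1$ bundles are held, so the unheld goods weigh at least $1$. Since $w(x)\le x$, they are worth at least $t_i$, and $S$ exists. ∎

## 7. What remains open

Theorem 1 is an existence result, and we do not know a polynomial-time algorithm for it. It also leaves a gap of $1/36$ to the factor $7/9$ known without any ex-ante requirement.

Closing that gap by our method would need a different bag family, because the constant in Lemma 5 is tight. Take goods of values $2n-1,2n-1,2n-2,2n-2,\dots,n,n$, followed by $n-1$ more goods of value $n$. The MMS is $4n-2$. At the center of $\Delta$, the whole goods of every bag are worth $3n-1$.

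## References

- [ABM] G. Amanatidis, G. Birmpas, E. Markakis. Comparing approximate relaxations of envy-freeness. IJCAI 2018.
- [AGST] H. Akrami, J. Garg, E. Sharma, S. Taki. Simplification and improvement of MMS approximation. IJCAI 2023.
- [BEF] M. Babaioff, T. Ezra, U. Feige. On best-of-both-worlds fair-share allocations. WINE 2022; arXiv:2102.04909.
- [BF] M. Babaioff, G. Frosh. Near-optimal best-of-both-worlds fairness for few agents. arXiv:2602.14668.
- [BL] S. Bouveret, M. Lemaître. Characterizing conflicts in fair division of indivisible goods using a scale of criteria. *Autonomous Agents and Multi-Agent Systems* 30, 2016.
- [CKMS] B. R. Chaudhury, T. Kavitha, K. Mehlhorn, A. Sgouritsa. A little charity guarantees almost envy-freeness. *SIAM Journal on Computing* 50, 2021.
- [EG] T. Ezra, T. Garbuz. Fair share allocations for almost all agents. arXiv:2609.33234.
- [FG] U. Feige, V. Grinberg. Approximate MMS allocations for large number of agents. arXiv:2611.33051.
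- [G] D. Gale. Equilibrium in a discrete exchange economy with money. *International Journal of Game Theory* 13, 1984.
- [GHSSY] M. Ghodsi, M. Hajiaghayi, M. Seddighin, S. Seddighin, H. Yami. Fair allocation of indivisible goods: improvements and generalizations. EC 2018.
- [GLS] M. Grötschel, L. Lovász, A. Schrijver. *Geometric Algorithms and Combinatorial Optimization.* Springer, 1988.
- [GT] J. Garg, S. Taki. An improved approximation algorithm for maximin shares. *Artificial Intelligence* 300, 2021.
- [HS] D. Halpern, N. Shah. Fair division with subsidy. SAGT 2019.
- [HZ] X. Huang, S. Zhou. A strongly polynomial-time 7/9-approximation algorithm for maximin share allocations. arXiv:2511.13056v3.
- [LLTWZ] Z. Lin, S. Liu, B. Tao, X. Wu, Y. Zhang. $(1-\varepsilon)$-MMS allocations. arXiv:2611.33052.
- [LSX] B. Li, A. Sun, S. Xing. A fair allocation is approximately optimal for indivisible chores, or is it? arXiv, October 2024.
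- [MTW] M. Ma, B. Tao, F. Wang. Truthful-in-expectation mechanism with constant maximin-share guarantee. arXiv:2609.35670.
- [PV] S. Panchapakesan, R. Vaish. Best-of-both-worlds fair division via subsidies. arXiv:2610.14994.
- [Q] Q. Qin. Tight maximin share guarantees of EFX and PMMS. arXiv:2608.30267.
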